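\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\newcommand{\kk}{\Bbbk}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
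\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vdet}{vdet}
\DeclareMathOperator{\gap}{gap}

\title{Newton Polygons of $p$-Divisible Groups with a Prescribed Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a truncated Barsotti--Tate group of level $m$ over an algebraically closed field of characteristic $p$. Traverso's Isogeny Conjecture concerns the levels at which $B$ determines the Newton polygon of its lifts. In this paper, we describe what $B$ determines at an arbitrary level. We attach two polygons to $B$ and prove that the lifts of $B^N$ realize exactly the Newton polygons between their $N$-fold dilates, apart from a boundary layer whose width is independent of $N$. In particular, we obtain a necessary and sufficient condition for the large powers of $B$ to be truncations of supersingular groups. This is a stable form, at every level, of the level one theorem of G\"ortz, He and Nie. An example of level two shows that the powers cannot be omitted. We apply the criterion to the $\mathrm{BT}_m$ strata of unitary Shimura varieties of every signature.
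\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a $p$-divisible group over an algebraically closed field $\kk$ of characteristic $p$. A basic problem is to decide how much the finite group scheme $B=X[p^m]$ knows about the Newton polygon of $X$. Call a $p$-divisible group $Y$ with $Y[p^m]\cong B$ a \emph{lift} of $B$. The problem is then to describe the Newton polygons of the lifts.

For $m$ at least the \emph{isogeny cutoff} of $X$ there is only one such polygon. Traverso \cite{Tr} conjectured a bound for the cutoff, Nicole and Vasiu \cite{NV} proved it, and Lau, Nicole and Vasiu \cite{LNV} found the optimal bound in each isogeny class. Andrews, Bhamidipati, Fox, Goodson, Groen and Nair \cite{ABFGGN} found the optimal bound for supersingular unitary groups of signature $(a,g-a)$. They deduced that for $m>a$ a $\mathrm{BT}_m$ stratum of the corresponding Shimura variety either lies in the supersingular locus or misses it.

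Below the cutoff, much is known for $m=1$, where one is asking which Newton strata meet an Ekedahl--Oort stratum. The lowest polygon was determined by Harashita \cite{Ha} and Viehmann \cite{Vi1}. G\"ortz, He and Nie \cite{GHN}, proving a conjecture from \cite{GHKR}, showed that the only obstruction to an isoclinic lift is a Hodge--Newton decomposition shared by all lifts. Viehmann \cite{Vi2} then determined the highest polygon. See also \cite{Zi,Mu}. These results rest on the classification of level one truncations by Weyl group elements. For $m\geq2$ truncations have moduli. A lowest polygon still exists \cite{Ha}, but we know of no general result on the other polygons, or on the existence of a supersingular lift.

The aim of this paper is to solve the problem at every level for the powers of $B$, up to a bounded error. We allow an action of an unramified ring $\cO=W(\mathbb F_{p^d})$, and we write $h$ for the height divided by $d$. The reader may take $d=1$. Polygons are convex functions on $[0,h]$, and $\nu^{[N]}(t)=N\nu(t/N)$ is the $N$-fold dilate of $\nu$.

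Let $\nu_B$ be the lowest Newton polygon of a lift of $B$. The Frobenius operators of all lifts act on a single vector space of dimension $h$. We call an integer $0\leq i\leq h$ \emph{rigid} if this space has subspaces $U'$ and $U''$ of dimensions $i$ and $h-i$ such that every product of these operators carries $U'$ to a complement of $U''$ (cf.\ Definition~\ref{def:rigid}). Let $\omega_B$ be the polygon joining the points $(i,\nu_B(i))$ with $i$ rigid.

\begin{introthm}\label{thm:main}
Let $B=X[p^m]$, with $m\geq1$.
\begin{enumerate}
\item For every $N\geq1$, the Newton polygon of every lift of $B^N$ lies between $\nu_B^{[N]}$ and $\omega_B^{[N]}$.
\item There is a constant $C=C(B)$ with the following property. For every $N\geq C$, the polygon $\omega_B^{[N]}$ is the Newton polygon of a lift of $B^N$. So is every Newton polygon $\xi$ with $\nu_B^{[N]}\leq\xi\leq\omega_B^{[N]}$ each of whose vertices is a vertex of $\omega_B^{[N]}$ or lies at least $C$ above $\nu_B^{[N]}$.
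\end{enumerate}
\end{introthm}

This may be read as a converse to Mazur's inequality in which the whole truncation is prescribed, and not only the Hodge polygon. It gives the following criterion.

\begin{introthm}\label{thm:isoclinic}
The following are equivalent.
\begin{enumerate}
\item $B^N$ has an isoclinic lift for some $N\geq1$.
\item $B^N$ has an isoclinic lift for all sufficiently large $N$.
\item Either every lift of $B$ is isoclinic, or no integer $0<i<h$ is rigid.
\end{enumerate}
These conditions hold if the end points are the only points common to the Newton polygons of all lifts of $B$. They fail if all these polygons pass through some other vertex of $\nu_B$.
\end{introthm}

The powers are needed. In Example~\ref{ex:powers} we give a group $B$ of level $2$ and height $20$ with two lifts whose polygons share only their end points. All large powers of $B$ have supersingular lifts, but $B$ has none. So the theorem of \cite{GHN} does not extend to level $2$ as it stands.

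For $p>2$, let $\cM(a,g-a)$ be the special fiber of a unitary Shimura variety of signature $(a,g-a)$ at an inert prime with hyperspecial level, as in \cite{ABFGGN}.

\begin{introthm}\label{thm:unitary}
Let $G$ be the $p^m$-torsion of a $\kk$-point of $\cM(a,g-a)$, with its action and polarization, and let $B$ be obtained from $G$ by forgetting the polarization. If $B$ satisfies condition \textnormal{(c)} of Theorem~\ref{thm:isoclinic}, then the $\mathrm{BT}_m$ stratum of $G^N$ in $\cM(Na,N(g-a))$ meets the supersingular locus for all sufficiently large $N$. Otherwise it meets the supersingular locus for no $N$.
\end{introthm}

We also show that every local-local truncated Barsotti--Tate group of level $m$ is a direct factor of the $p^m$-torsion of a supersingular abelian variety (Corollary~\ref{cor:factor}). We do not make $C$ explicit, and we do not decide which polygons occur in the boundary layer. The exact problem for $N=1$ remains open.

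Our method comes from dynamics. A product of $N$ Frobenius operators of lifts of $B$ defines a lift of $B^N$, so slopes behave like Lyapunov exponents under time-dependent perturbations, and rigid integers behave like dominated splittings. Theorem~\ref{thm:main} is thus an analogue of theorems of Bochi--Viana \cite{BV} and Bochi--Bonatti \cite{BB} on real cocycles. Here, however, the size of the perturbation is fixed in advance, and the obstruction must be found for that exact size. Section~\ref{sec:products} adapts ideas on proximal elements \cite{Be} and open semigroups \cite{ST,FM} to semilinear operators. Lemma~\ref{lem:loops} is an ultrametric version of the small gain theorem of control theory. The last step uses a family of the kind in Oort's Cayley--Hamilton method \cite{Oo1}.

The paper is arranged as follows. Section~\ref{sec:background} describes lifts in terms of Dieudonn\'e modules. In Section~\ref{sec:bounds} we prove Theorem~\ref{thm:main}(a). Section~\ref{sec:products} contains the main technical work: between two rigid integers, products of Frobenius operators can carry any basis to any other, up to scalars. In Section~\ref{sec:lifts} we prove Theorems~\ref{thm:main}(b) and~\ref{thm:isoclinic} and give examples. Section~\ref{sec:moduli} treats abelian varieties and Shimura varieties.

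\section{Background}\label{sec:background}

In this section we fix notation and define the two polygons attached to a truncation.

Let $W=W(\kk)$ and $L=W[1/p]$, with valuation $v$ and Frobenius $\sigma$. The valuation of a vector or matrix is the least valuation of an entry. Fix $d\geq1$. Our $p$-divisible groups carry an action of $\cO=W(\mathbb F_{p^d})$, and isomorphisms respect it. The covariant Dieudonn\'e module $(M,F,V)$ of such a group $X$ is graded:
\[M=\bigoplus_{j\in\zz/d}M_j,\qquad FM_j\subseteq M_{j+1}.\]
Put $U=M_0[1/p]$ and $h=\dim U$.

For a $\sigma^c$-linear bijection $x$ of $U$, with $c\geq1$, let $\nu_x$ be its Newton polygon, normalized so that $\nu_{x^n}=n\nu_x$ and $\nu_x(h)=v(\det x)$. Let $\mu_x(i)=v(\wedge^ix)$ be its Hodge polygon with respect to $M_0$. Then $\mu_{xy}\geq\mu_x+\mu_y$, and $\mu_{x^n}-n\nu_x$ is bounded as $n$ varies \cite{Ka}. The Newton polygon $\nu_X$ of $X$ is by definition that of $F^d|_U$. A set of semilinear bijections is \emph{bounded} if their valuations and those of their inverses are bounded below. A family of bases is bounded if its transition matrices from a fixed basis are.

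\begin{notation}
Fix $m\geq1$ and $B=X[p^m]$. Let $K$ be the group of graded automorphisms of the $W$-module $M$ that are congruent to $1$ modulo $p^m$. Let $H=1+p^m\End(M_0)$ be its component in degree $0$.
\end{notation}

The next lemma is well known (cf.\ \cite[Section~3.2]{Va}).

\begin{lemma}\label{lem:lifts}
Up to isomorphism, the Dieudonn\'e modules of the lifts of $B$ are the modules $(M,\kappa F)$ with $\kappa\in K$.
\end{lemma}

\begin{proof}
The operators $\kappa F$ and $V\kappa^{-1}$ agree with $F$ and $V$ modulo $p^m$. Conversely, a lift is given by operators $F'\equiv F$ and $V'\equiv V$ modulo $p^m$ on $M$. Then $F'M=FM$. The map $u=FF'^{-1}=p^{-1}FV'$ satisfies
\[(u-1)FM\subseteq p^mM,\qquad (u-1)M\subseteq p^{m-1}FM.\]
Choose a graded splitting $M=M'\oplus M''$ with $FM=M'\oplus pM''$. Then $u\equiv1+n$ modulo $p^m$ for some graded $n\in p^{m-1}\Hom(M'',M')$. As $nFM\subseteq p^mFM$, we have $F^{-1}(1-n)F\in K$. Hence $F'=u^{-1}F\in KFK$, and $F'$ is conjugate under $K$ to an element of $KF$.
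\end{proof}

The Newton polygon of $\kappa F$ depends only on $\kappa$ modulo a fixed power of $p$ \cite{NV}, and these residue classes form an affine space over $\kk$. By Grothendieck's specialization theorem \cite{Ka}, there is therefore a lowest polygon $\nu_B$ among the lifts of $B$. We choose $X$ so that $\nu_X=\nu_B$.

\begin{definition}\label{def:rigid}
Let $S$ be the set of operators $\kappa_dF\kappa_{d-1}\cdots\kappa_1F\kappa_0|_U$ with all $\kappa_j\in K$. Let $S^n$ be the set of products of $n$ elements of $S$, and let $\cS=\bigcup_{n\geq1}S^n$.

An integer $0\leq i\leq h$ is \emph{rigid} if there are subspaces $U',U''\subseteq U$ of dimensions $i$ and $h-i$ with $xU'\cap U''=0$ for all $x\in\cS$. The polygon $\omega_B$ joins the points $(i,\nu_B(i))$ with $i$ rigid. A \emph{free block} is an interval $[i,i']$ between consecutive rigid integers on which $\nu_B$ is not linear.
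\end{definition}

The integers $0$ and $h$ are rigid, and $\omega_B=\nu_B$ outside the free blocks. By Lemma~\ref{lem:lifts}, these notions depend only on $B$. Each $S^n$ is bounded, and $HS^nH=S^n$. Every element of $S$ is conjugate to some $(\kappa F)^d|_U$, so it has the Newton polygon of a lift. Longer products give lifts of powers, as follows.

\begin{lemma}\label{lem:unfold}
For $s_1,\dots,s_N\in S$, define an operator on $U^N$ by
\[\Phi(u_0,\dots,u_{N-1})=(s_Nu_{N-1},\,s_1u_0,\dots,s_{N-1}u_{N-2}).\]
For every $E\in p^m\End(M_0^N)$, some lift of $B^N$ has the Newton polygon of $(1+E)\Phi$.
\end{lemma}

\begin{proof}
Write $M^N=M\otimes W^N$, and let $\tau\in\GL_N(W)$ be the cyclic permutation matrix. By Lang's theorem, $\tau=A^{-1}\sigma^d(A)$ for some $A\in\GL_N(W)$. Conjugate $F\otimes\sigma$ by the automorphism that equals $1\otimes\sigma^j(A)$ in degree $j$, for $0\leq j<d$. This composes the map from degree $d-1$ to degree $0$ with $1\otimes\tau$, and it changes nothing else. The operator $(1+E)\Phi$ lies in the set $S$ attached to this model of $X^N$.
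\end{proof}

\section{Bounds on Newton Polygons}\label{sec:bounds}

In this section we prove Theorem~\ref{thm:main}(a). A lift of $B^N$ can mix the $N$ factors arbitrarily. We control this by turning both bounds into conditions on matrix entries that pass to direct sums.

Let $D\supseteq L$ be a skew field with a real valuation extending $v$ and with residue field $\kk$. Let $\vdet\colon\GL_n(D)\to\mathbb R$ be the valuation of the Dieudonn\'e determinant, and put $\vdet=\infty$ on singular matrices. It is additive on products and on diagonal blocks of block triangular matrices. By elementary divisors, an integral matrix $T$ has $\vdet T\geq0$, with equality exactly when its reduction is invertible. If $T$ is integral and nonsingular, then $v(T^{-1})\geq-\vdet T$.

Let $R\in M_n(D)$, and partition $\{1,\dots,n\}$ into \emph{classes}. Let $\cE\subseteq M_n(W)$ be the set of matrices that are block diagonal for this partition. A \emph{loop} is a sequence of entries
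\[R_{j_1i_2},\ R_{j_2i_3},\ \dots,\ R_{j_\ell i_1}\]
in which $i_a$ and $j_a$ lie in the same class for each $a$. Its \emph{weight} is the sum of their valuations.

\begin{lemma}\label{lem:loops}
\hfill
\begin{enumerate}
\item We have $\vdet(1+ER)\geq0$ for all $E\in\cE$ if and only if all loops have weight $\geq0$.
\item We have $\vdet(1+ER)=0$ for all $E\in\cE$ if and only if all loops have weight $>0$.
\end{enumerate}
Both properties pass from $R$ to $R^{\oplus N}$, where the $N$ copies of each class form a single class.
\end{lemma}

\begin{proof}
Suppose all loops have weight $\geq0$, and let $Q=ER$. Every cyclic product of entries of $Q$ has valuation $\geq0$. For each $i$, choose $\delta_i\in D^\times$ of least valuation among the products of entries of $Q$ along paths ending at $i$, the empty path included. Then $(\delta_iQ_{ij}\delta_j^{-1})$ is integral, so $\vdet(1+Q)\geq0$. If all loops have positive weight, the reduction of this matrix has no nonzero cyclic product. It is then nilpotent, and $\vdet(1+Q)=0$.

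For the converses, call a loop \emph{bad} if its weight is negative in case (a), or zero in case (b). In case (b) we may assume, by (a), that no weight is negative. Take a bad loop of minimal length $\ell$, with weight $w$. It visits each class at most once, since otherwise it splits into two shorter loops, one of them bad. Let $E$ have entries $t,1,\dots,1$ in the positions $(i_1,j_1),\dots,(i_\ell,j_\ell)$ and zeros elsewhere, with $t\in W^\times$. Then
\[\vdet(1+ER)=\vdet(1+Q),\qquad Q=\diag(t,1,\dots,1)\,(R_{j_ai_b})_{1\leq a,b\leq\ell}.\]
Conjugating by a diagonal matrix with first entry $1$, we arrange that $v(Q_{a,a+1})=0$ for $a<\ell$ and $v(Q_{\ell1})=w$. Any other entry forms a shorter loop together with some of these, and that loop is not bad. Hence $v(Q_{ab})>0$ for $b>a+1$. For $b\leq a$ and $(a,b)\neq(\ell,1)$ we get $v(Q_{ab})\geq0$, with strict inequality in case (b).

In case (a), multiply the last row of $1+Q$ by an element of valuation $-w$. The result is integral with invertible reduction, so $\vdet(1+Q)=w<0$. In case (b), the reduction of $1+Q$ has determinant $1+\bar tc$ with $c\in\kk^\times$ independent of $t$. It vanishes for some $t$, and then $\vdet(1+Q)>0$.

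Finally, each loop of finite weight in $R^{\oplus N}$ has the weight of a loop in $R$.
\end{proof}

To see Newton polygons we use the following skew fields. Fix $c\geq1$ and an irrational number $\rho$. Let $D_\rho$ consist of the series $\sum_{n\in\zz}a_nz^n$ over $L$ with $v(a_n)+n\rho\to\infty$ as $|n|\to\infty$, where $za=\sigma^c(a)z$. Give it the valuation $\min_n(v(a_n)+n\rho)$. A nonzero series has a unique term of least valuation, so $D_\rho$ is a complete skew field with residue field $\kk$.

\begin{lemma}\label{lem:slopes}
Let $x$ be a $\sigma^c$-linear bijection of an $n$-dimensional space, with slopes $\lambda_1,\dots,\lambda_n$.
\begin{enumerate}
\item If $xe_i=\sum_jA_{ij}e_j$ in some basis, then $\vdet(z-A)=\sum_j\min(\rho,\lambda_j)$.
\item If $u,xu,\dots,x^{n-1}u$ is a basis and $x^nu=\sum_{j=1}^na_jx^{n-j}u$, then $\nu_x$ is the lower convex hull of $(0,0)$ and the points $(j,v(a_j))$.
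\end{enumerate}
\end{lemma}

\begin{proof}
A change of basis replaces $z-A$ by $\sigma^c(P)(z-A)P^{-1}$, which has the same $\vdet$. In a basis as in (b), elementary operations give $\vdet(z-A)=v(z^n-\sum a_jz^{n-j})$. Applying this to the simple summands in the Dieudonn\'e--Manin decomposition proves (a). Now
\begin{equation}\label{eq:legendre}
\sum_j\min(\rho,\lambda_j)=\min_{0\leq t\leq n}\bigl(\nu_x(t)+(n-t)\rho\bigr).
\end{equation}
A convex polygon is the supremum of its supporting lines of irrational slope, so (b) follows.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $Y$ be a lift of $B^N$. Then $\nu_Y\geq\nu_B^{[N]}$. If a vertex of $\nu_B$ lies on the polygon of every lift of $B$, then the corresponding vertex of $\nu_B^{[N]}$ lies on $\nu_Y$.
\end{proposition}

\begin{proof}
We use $D_\rho$ with $c=1$ and the operator $F$ on all of $M[1/p]$. Its polygon is $t\mapsto\nu_X(t/d)$, so this does not affect comparisons of polygons. Let $A$ be the matrix of $F$ in a graded basis of $M$, and take the degrees as classes. Since $\kappa F$ is conjugate to $F\kappa$, the lifts of $B$ have matrices $(1+p^mE)A$ with $E\in\cE$. We have
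\begin{equation}\label{eq:resolvent}
z-(1+p^mE)A=(1+ER)(z-A),\qquad R=-p^mA(z-A)^{-1}.
\end{equation}
By Lemma~\ref{lem:slopes} and \eqref{eq:legendre}, all lifts lie on or above $\nu_X$ if and only if $\vdet(1+ER)\geq0$ for all $E$ and $\rho$. This holds because $\nu_X=\nu_B$. By Lemma~\ref{lem:loops} it also holds for $R^{\oplus N}$, which is the matrix attached to $X^N$. This proves the first claim.

For the second, take $\rho$ strictly between the slopes of $F$ on the two sides of the vertex. A lift passes through the vertex exactly when $\vdet(1+ER)=0$, and Lemma~\ref{lem:loops}(b) applies in the same way.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $i$ be rigid for $B$.
\begin{enumerate}
\item For $x\in S^n$ we have $\nu_x(i)=n\nu_B(i)$, and $\mu_x(i)-n\nu_B(i)$ is bounded independently of $n$ and $x$.
\item The integer $Ni$ is rigid for $B^N$.
\end{enumerate}
\end{proposition}

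\begin{proof}
Let $U',U''$ be as in Definition~\ref{def:rigid}. Fix $n$ and put $q=nd$. The elements of $S^n$ are the operators
\[x=F^q\Pi,\qquad\Pi=(1+Y_q)\cdots(1+Y_0),\qquad Y_a\in p^m\End(F^{-a}M_a).\]
Let $\pi$ be the projection of $U$ onto $U'$ along $F^{-q}U''$. Then $xU'\cap U''=0$ if and only if $\det(\pi\Pi|_{U'})\neq0$.

On $U^{q+1}$, let $Y=\diag(Y_0,\dots,Y_q)$. Let $\Gamma$ have blocks $\Gamma_{ab}=\pi$ for $a\leq b$ and $\Gamma_{ab}=\pi-1$ for $a>b$. We claim that
\begin{equation}\label{eq:green}
\det(\pi\Pi|_{U'})=\det(1+Y\Gamma).
\end{equation}
Write $\Gamma=\iota\pi\Sigma-T$, where $\iota$ is the diagonal embedding of $U$, the map $\Sigma$ sums the coordinates, and $T$ has blocks $1$ below the diagonal and $0$ elsewhere. The matrix $1-YT$ is unipotent, and expanding its inverse gives $\Sigma(1-YT)^{-1}Y\iota=\Pi-1$. So the right side of \eqref{eq:green} equals $\det(1+\pi(\Pi-1))$, which is the left side.

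Use a basis of $F^{-a}M_a$ in the $a$-th copy of $U$, and take the copies as classes. With $R=p^m\Gamma$, rigidity says that $\det(1+ER)\neq0$ for all $E\in\cE$. This determinant is an affine function of each entry of $E$. An affine function without zeros on $W$ has constant valuation there. Changing one entry at a time, starting from $E=0$, we find $\vdet(1+ER)=0$ for all $E$. By Lemma~\ref{lem:loops}, with $D=L$, the same holds for $R^{\oplus N}$. By \eqref{eq:green}, the subspaces $(U')^N$ and $(U'')^N$ then prove (b).

For (a), let $w$ generate $\wedge^iU'$, and let $\psi$ be the linear form on $\wedge^iU$ given by wedging with a generator of $\wedge^{h-i}U''$. We have just shown that $v(\psi(xw))$ takes a single value $c_n$ on $S^n$. The group $H$ is bounded and Zariski dense in $\GL(U)$, and $\wedge^iU$ is irreducible. So $Hw$ and $\psi H$ span lattices in $\wedge^iU$ and its dual. Since $HS^nH=S^n$, it follows that $\mu_x(i)-c_n$ is bounded independently of $n$ and $x$. Taking $x=F^{nd}$ shows that $c_n-n\nu_B(i)$ is bounded. Applying the resulting estimate to the powers of $x$ gives $\nu_x(i)=n\nu_B(i)$.
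\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textnormal{(a)}]
The lower bound is Proposition~\ref{prop:lower}. Let $i$ be rigid. By Proposition~\ref{prop:rigid}(b), and part (a) applied to $B^N$, all lifts of $B^N$ have the same height at $Ni$. This height is $N\nu_B(i)$, since $X^N$ is a lift. The upper bound follows by convexity.
\end{proof}

\section{Products of Frobenius Operators}\label{sec:products}

In this section we show that $\cS$ is very large on the free blocks. The result we need is Proposition~\ref{prop:closing}. We assume throughout that there is at least one free block.

For a polygon $\nu$ and $0<j<h$, put $\gap_j(\nu)=\nu(j+1)-2\nu(j)+\nu(j-1)\geq0$. Let $J$ be the set of $j$ for which $\gap_j(\mu_x)$ is unbounded on $\cS$. Taking powers shows that if $\nu_x$ has a vertex at $j$ for some $x\in\cS$, then $j\in J$. In particular, $J$ contains the interior vertices of $\nu_B$.

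\begin{lemma}\label{lem:proximal}
There is an $\eta\in\cS$ whose Newton polygon has a vertex at every $j\in J$.
\end{lemma}

\begin{proof}
Use a basis of $M_0$, and put $C_1=mh$. Every coset of the normal subgroup $H$ in $\GL_h(W)$ contains a matrix whose leading principal minors all have valuation at most $C_1$. Indeed, the $j$-th such minor of $A+p^mt$ is a polynomial in $t$ with leading coefficient $p^{mj}$, so any $t\in W$ outside finitely many residue classes will do. Call such a matrix \emph{good}.

Write $x\in\cS$ as $A_1T\sigma^cA_2$, with $A_1,A_2\in\GL_h(W)$ and $T$ diagonal with increasing valuations. Write $y=A_3T'\sigma^{c'}A_4$ likewise. Choose $\kappa\in H$ with $A_2\kappa A_3$ good. Then
\[\mu_x+\mu_y\leq\mu_{x\kappa y}\leq\mu_x+\mu_y+C_1,\]
so gaps add up to an error of $2C_1$. Hence some $x\in\cS$ has $\gap_j(\mu_x)>2C_1$ for all $j\in J$.

For this $x$, choose $\kappa\in H$ with $A=A_2\kappa A_1$ good. Then $\eta=\kappa x$ is conjugate to $AT\sigma^c$. Let $j\in J$. The matrix $p^{-\mu_x(j)}\wedge^j(AT)$ is integral, its top left entry has valuation $b\leq C_1$, and all its columns but the first are divisible by $p^{2b+1}$. Divide this operator by $p^b$, and divide every basis vector but the first by $p^b$. We get an integral operator whose reduction has rank one and is not nilpotent. So the least slope of $\wedge^j\eta$ is simple, which means that $\nu_\eta$ has a vertex at $j$.
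\end{proof}

\begin{notation}
Replacing $\eta$ by a power, choose a basis $e_1,\dots,e_h$ of $U$ with $\eta e_j=p^{\alpha_j}e_j$ and $\alpha_1\leq\dots\leq\alpha_h$. Then $\alpha_j<\alpha_{j+1}$ exactly when $j\in J$. In the rest of this section, matrices act on columns in this basis. Put $P_i=\langle e_1,\dots,e_i\rangle$ and $Q_i=\langle e_{i+1},\dots,e_h\rangle$.
\end{notation}

Conjugation by $\eta$ adds $\alpha_j-\alpha_{j'}$ to the valuation of the entry in position $(j,j')$.

\begin{lemma}\label{lem:switch}
Suppose $i\in J$ is not rigid. Then $\cS$ contains an element $x=u^-yu^+$, where $u^-$ and $u^+$ are lower and upper unitriangular, and $y$ permutes the lines $Le_j$ by the transposition $(i,i+1)$. Moreover, $i-1$ and $i+1$ lie in $J\cup\{0,h\}$.
\end{lemma}

\begin{proof}
Some $x\in\cS$ has $xP_i\cap Q_i\neq0$, so its $i$-th leading principal minor vanishes. The matrices with this property are the products $A\cdot\diag(A',1)$, where $A'\in\GL_i(L)$ and the first $i$ entries in column $i$ of $A$ are zero. The pairs $(A,A')$ form an open subset of an affine space. The condition that all other leading principal minors be nonzero is Zariski open, and the matrix of $(i,i+1)$ satisfies it. So it holds on a $p$-adically dense set. Since $Hx\subseteq\cS$ is a neighborhood of $x$, we may assume that it holds for $x$.

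By the Bruhat decomposition, $x=u^-yu^+$ with $y$ permuting the lines $Le_j$. The $j$-th leading principal minor is nonzero exactly when this permutation preserves $\{1,\dots,j\}$. So the permutation is $(i,i+1)$. Now
\begin{equation}\label{eq:sandwich}
\eta^ax\eta^a=(\eta^au^-\eta^{-a})\,(\eta^ay\eta^a)\,(\eta^{-a}u^+\eta^a),
\end{equation}
and the outer factors stay bounded as $a\to\infty$. Up to bounded errors, the Hodge slopes of $\eta^ax\eta^a$ are therefore $2a\alpha_j$ for $j\neq i,i+1$, together with $a(\alpha_i+\alpha_{i+1})$ taken twice. As $\alpha_i<\alpha_{i+1}$, the gaps at $i-1$ and $i+1$ tend to infinity whenever they are defined.
\end{proof}

A free block $I=[i,i']$ has a vertex of $\nu_B$ in its interior, and none of its interior integers is rigid. By Lemma~\ref{lem:switch}, all integers in $I$ lie in $J\cup\{0,h\}$. So each of the lines $Le_{i+1},\dots,Le_{i'}$ is a full slope space of $\eta$. Let $U_I$ be their sum, which we identify with $P_{i'}/P_i$.

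Call an operator \emph{monomial} if it permutes these lines within each $U_I$ and preserves the other slope spaces of $\eta$. Call it \emph{balanced} if, in addition, it is diagonal on each $U_I$ with entries of equal valuation. We let $\prod_I\SL(U_I)$ act trivially on the other slope spaces.

\begin{lemma}\label{lem:transitive}
For every bounded set $\Theta\subseteq\prod_I\SL(U_I)$, there is a balanced $\zeta\in\cS$ with $\Theta\zeta\subseteq\cS$.
\end{lemma}

\begin{proof}
Let $i$ be interior to a free block, and take $x=u^-yu^+$ from Lemma~\ref{lem:switch}. Absorb into $y$ the factors of $u^\pm$ that preserve the slope spaces of $\eta$. Then $y$ is monomial, and the outer factors in \eqref{eq:sandwich} tend to $1$. They lie in $H$ for large $a$, so $\eta^ay\eta^a\in\cS$. Taking products, we see that monomial elements of $\cS$ induce all permutations of the lines within the spaces $U_I$.

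Consequently, for every monomial $y\in\cS$ there is a monomial $y'\in\cS$ with $yy'$ balanced. Indeed, choose $y_1$ so that $yy_1$ permutes the lines of each $U_I$ in a single cycle. Then $(yy_1)^{h!}$ is balanced.

Fix $b\geq0$. For distinct $e_j,e_{j'}$ in the same $U_I$, let $G_{jj'}$ be the group of elementary matrices whose $(j,j')$ entry has valuation at least $-b$. Then $G_{jj'}\subseteq yHy^{-1}$ for some monomial $y\in\cS$. If $j<j'$, take $y=\eta^a$ with $a$ large. If $j>j'$, take $y=y_0\eta^a$, where $y_0$ exchanges the two lines. With $y'$ as above and $\zeta_{jj'}=yy'$, we get
\[G_{jj'}\zeta_{jj'}\subseteq yHy'\subseteq\cS.\]

The set $\Theta$ meets only finitely many Cartan double cosets, and every element of $\SL_r(W)$ is a product of boundedly many elementary matrices over $W$. So for large $b$, the set $\Theta$ lies in a fixed finite product of the groups $G_{jj'}$. Balanced operators normalize each of these groups. Hence we may take for $\zeta$ the corresponding product of the $\zeta_{jj'}$.
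\end{proof}

We can now follow a long power of a generic Frobenius operator by a product of bounded length that returns it to a prescribed position. Let $\lambda_1\leq\dots\leq\lambda_h$ be the slopes of $\nu_B$, and let $J_0$ be the set of end points of free blocks. Terms written $O(1)$ are bounded independently of $n$ and $N$.

\begin{proposition}\label{prop:closing}
There are $\gamma\in S$ and a basis $f_1,\dots,f_h$ of $U$, with $\langle f_1,\dots,f_i\rangle=P_i$ for all $i$, such that the following hold.
\begin{enumerate}
\item We have $v(\gamma^nf_j)\geq n\lambda_j-O(1)$ for $n\geq0$.
\item If $y\in S^N$ preserves $P_i$, where $i\in J_0$, then $v(\det y|_{P_i})=N\nu_B(i)$.
\item Fix a basis $f'_{i+1},\dots,f'_{i'}$ of $P_{i'}/P_i$ for each free block $[i,i']$. There is an integer $c$ such that for every $n\geq1$ some $x\in S^c$ has the following property. The operator $x\gamma^n$ preserves $P_i$ for all $i\in J_0$, and on each free block it sends the class of $f_j$ to $c_jf'_j$, with $v(c_j)=n\lambda_j+O(1)$.
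\end{enumerate}
\end{proposition}

\begin{proof}
Start with $\gamma=F^d|_U$. Refine its decreasing slope filtration to a complete flag $U=Z_1\supset\dots\supset Z_h$, so that $Z_j$ lies in the sum of the slope spaces of slope at least $\lambda_j$. As $H$ is Zariski dense, we may conjugate $\gamma$ by $H$ so that this flag is opposite to $(P_j)$. Let $f_j$ span $P_j\cap Z_j$. This gives (a).

Let $i\in J_0$ and $y\in S^n$, and let $\Delta_i(y)$ be the $i$-th leading principal minor of $y$. Since $i\in J\cup\{0,h\}$, the valuation of the matrix $\wedge^i(\eta^ay\eta^a)$, minus $2a\nu_\eta(i)$, tends to $v(\Delta_i(y))$ as $a\to\infty$. Since $i$ is rigid, Proposition~\ref{prop:rigid}(a) gives
\begin{equation}\label{eq:minor}
v(\Delta_i(y))=n\nu_B(i)+O(1),\qquad v(\wedge^iy)=n\nu_B(i)+O(1),
\end{equation}
uniformly in $y$. Applying the first estimate to the powers of $y$ proves (b).

By \eqref{eq:minor}, the space $\gamma^nP_i$ is the graph of a map $P_i\to Q_i$ whose valuation is bounded below. So $\gamma^nP_i=u_nP_i$ for all $i\in J_0$, where the $u_n$ form a bounded set of block lower unitriangular matrices for the partition defined by $J_0$. Fix $a$ so large that $\eta^au_n^{-1}\eta^{-a}\in H$ for all $n$. Then $\eta^au_n^{-1}\in H\eta^a$ is a product of a fixed number of elements of $S$.

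The vectors $p^{-\lfloor n\lambda_j\rfloor}\gamma^nf_j$ have valuation bounded below, and their determinant has bounded valuation. So they form a bounded family of bases. Their images under $\eta^au_n^{-1}$ are adapted to the flag $(P_i)_{i\in J_0}$, and they induce a bounded family of bases $(f_{j,n})$ of each $U_I$.

A balanced operator $\zeta$ acts on $U_I$ as $p^{b_I}\zeta_I$, where $\zeta_I$ is diagonal with unit entries. The bases $(\zeta_If_{j,n})$ lie in a bounded family independent of $\zeta$ and $n$. Consider the element of $\SL(U_I)$ that sends $\zeta_If_{j,n}$ to $f'_j$ for all but the first $j$, and to a multiple of $f'_j$ for the first. These elements together define $\theta\in\prod_I\SL(U_I)$, lying in a bounded set $\Theta$ independent of $\zeta$ and $n$. Choose $\zeta$ for this $\Theta$ by Lemma~\ref{lem:transitive}. Then $x=\theta\zeta\eta^au_n^{-1}$ proves (c).
\end{proof}

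\section{Newton Polygons of Lifts}\label{sec:lifts}

In this section we finish the proofs of the first two theorems. On each free block we build a lift of $B^N$ with a cyclic vector whose orbit runs through the slopes of $\nu_B$ in decreasing order. Perturbing the last step of the orbit then produces the required polygons.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textnormal{(b)}]
If there is no free block, then $\omega_B=\nu_B$ and $X^N$ is the required lift. Otherwise apply Proposition~\ref{prop:closing}(c), taking on each free block $[i,i']$ the classes
\[f'_j=f_{j-1}\quad(i+1<j\leq i'),\qquad f'_{i+1}=f_{i'}.\]
For $N>c$, put $n=N-c$ and write $x\gamma^n=s_N\cdots s_1$, with $s_a\in S$ and $s_1=\dots=s_n=\gamma$. Let $\Phi$ be the operator of Lemma~\ref{lem:unfold}. It preserves the subspaces
\[\cP_i=\bigoplus_{a=0}^{N-1}s_a\cdots s_1P_i\subseteq U^N\qquad(i\in J_0).\]
By Proposition~\ref{prop:closing}(b), its determinant on $\cP_i$ has valuation $N\nu_B(i)$. In particular this number is an integer. Write $\nu=\nu_B^{[N]}$.

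Fix a free block $I=[i,i']$, and put $r=N(i'-i)$. Let $w_0\in\cP_{i'}/\cP_i$ be the class of $(f_{i'},0,\dots,0)$, and let $w_t=\Phi^tw_0$. Let $t=qN+a<r$ with $0\leq a<N$. Then $w_t$ is the class of $s_a\cdots s_1f_{i'-q}$, placed in the $a$-th copy of $U$, times a scalar of valuation $N(\lambda_{i'}+\dots+\lambda_{i'-q+1})+O(1)$. Hence $w_0,\dots,w_{r-1}$ is a basis of $\cP_{i'}/\cP_i$, and
\[w_r=\beta w_0,\qquad v(\beta)=\nu(Ni')-\nu(Ni).\]
At most $c$ of the $s_a$ differ from $\gamma$, they come last, and $S$ is bounded. So by Proposition~\ref{prop:closing}(a), each $w_t$ has a representative $\tilde w_t\in\cP_{i'}$ with
\begin{equation}\label{eq:orbit}
v(\tilde w_t)\geq\nu(Ni')-\nu(Ni'-t)-O(1),
\end{equation}
uniformly in $t$. Here $v$ is taken with respect to $M_0^N$.

Let $\psi$ be the linear form on $U^N$ that takes the $f_{i'}$-coordinate of the zeroth component. It kills $\cP_i$, and $\psi(w_0)=1$, while $\psi(w_t)=0$ for $0<t<r$. For $a_1,\dots,a_{r-1}\in L$, define
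\[E_I(u)=\psi(u)\,\beta^{-1}\sum_{j=1}^{r-1}a_j\tilde w_{r-j}.\]
By \eqref{eq:orbit}, there is a constant $C>c$, independent of $N$, such that $E_I\in p^m\End(M_0^N)$ whenever
\begin{equation}\label{eq:allowed}
v(a_j)\geq\nu(Ni+j)-\nu(Ni)+C\qquad\text{for all }j.
\end{equation}

Now let $\xi$ be one of the polygons in the theorem. Put $a_j=p^{\xi(Ni+j)-\xi(Ni)}$ if $\xi$ has a vertex at $Ni+j$, and $a_j=0$ otherwise. Then \eqref{eq:allowed} holds, since $\omega_B$ has no vertex inside $I$. Do this for every free block, and let $\Phi'=(1+\sum_IE_I)\Phi$. By Lemma~\ref{lem:unfold}, $\Phi'$ has the polygon of a lift $Y$ of $B^N$.

The map $E_I$ kills $\cP_i$ and has image in $\cP_{i'}$. So $\Phi'$ preserves the flag $(\cP_i)_{i\in J_0}$, and $E_I$ affects only the quotient $\cP_{i'}/\cP_i$. There we have $\Phi'^tw_0=w_t$ for $t<r$, and
\[\Phi'^rw_0=\sum_{j=1}^{r-1}a_j\Phi'^{r-j}w_0+\beta w_0.\]
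By Lemma~\ref{lem:slopes}(b), this quotient has the slopes of $\xi$ on $[Ni,Ni']$.

For $i\in J_0$, the determinant of $\Phi'$ on $\cP_i$ still has valuation $\nu(Ni)$, which equals $\nu_Y(Ni)$ by Theorem~\ref{thm:main}(a). So $\cP_i$ carries the $Ni$ smallest slopes of $\Phi'$. Therefore $\nu_Y=\xi$ on the dilate of each free block. Elsewhere both polygons equal $\nu$, again by Theorem~\ref{thm:main}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isoclinic}]
By Theorem~\ref{thm:main}, each of (a) and (b) says that $\omega_B$ is linear. A nonlinear convex polygon lies strictly below its chord away from the end points. So $\omega_B$ is linear if and only if $\nu_B$ is linear or only $0$ and $h$ are rigid, which is (c). If $i$ is rigid, then all lifts of $B$ pass through $(i,\nu_B(i))$. This gives the sufficient condition. The last assertion follows from Proposition~\ref{prop:lower}.
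\end{proof}

We now give two examples, with $d=1$.

\begin{example}\label{ex:cyclic}
Let $Z_g$ have the Dieudonn\'e module with basis $w_t$, for $t\in\zz/2g$, where $Fw_t=pw_{t+1}$ for $0\leq t<g$ and $Fw_t=w_{t+1}$ otherwise. It is supersingular. Define $Z'_g$ by changing one relation to $Fw_{2g-1}=w_0+p^mw_g$. Then $Z'_g[p^m]\cong Z_g[p^m]$, and in $Z'_g$ we have
\[F^{2g}w_0=p^mF^gw_0+p^gw_0.\]
So for $g>2m$ the slopes of $Z'_g$ are $m/g$ and $1-m/g$.

Let $X_1\neq0$ have a symmetric Newton polygon with all slopes greater than $m/g$. In the first half of the two polygons, each slope of $X_1\times Z'_g$ is at most the corresponding slope of $X_1\times Z_g$, and the first is strictly smaller. By symmetry, the polygons meet only at their end points. By Theorem~\ref{thm:isoclinic}, all large powers of $(X_1\times Z_g)[p^m]$ have supersingular lifts.
\end{example}

\begin{example}\label{ex:powers}
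Let $X_1$ be the minimal $p$-divisible group of height $6$ with slopes $1/3$ and $2/3$, and let $B=(X_1\times Z_7)[p^2]$. Since $2/7<1/3$, Example~\ref{ex:cyclic} applies. We show that nevertheless every lift of $B$ has the slope $1/3$.

We first bound the matrix in \eqref{eq:resolvent}. Let $0<\rho<1$, and let $A=P\diag(1,\dots,1,p,\dots,p)P'$, with $b$ entries equal to $1$ and $P,P'$ invertible over $W$. The matrix
\[T=\diag(z,\dots,z,1,\dots,1)\,P^{-1}(1-Az^{-1}),\]
with $b$ entries equal to $z$, is integral over $D_\rho$. Lemma~\ref{lem:slopes} gives $\vdet T\leq b\rho$, so $v(T^{-1})\geq-b\rho$. Since $A(z-A)^{-1}=(1-Az^{-1})^{-1}-1$, we obtain $v(A(z-A)^{-1})\geq-b\rho$.

A lift $Y$ of $B$ has a matrix $(1+p^2E)\diag(A_1,A_2)$. Here $A_1$ and $A_2$ define lifts $Y_1$ of $X_1[p^2]$ and $Y_2$ of $Z_7[p^2]$, and $E$ is integral with zero diagonal blocks. The matrices $R_j=-p^2A_j(z-A_j)^{-1}$ satisfy
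\[v(R_1)+v(R_2)\geq(2-3\rho)+(2-7\rho)>0\qquad\text{for }\rho<2/5.\]
For such $\rho$ we get $\vdet(1+E\diag(R_1,R_2))=\vdet(1-E_{12}R_2E_{21}R_1)=0$. By Lemma~\ref{lem:slopes}(a), $Y$ and $Y_1\times Y_2$ have the same slopes in $(0,2/5)$. Finally, $Y_1\cong X_1$, because a minimal group is determined by its $p$-torsion \cite{Oo2}.
\end{example}

\section{Applications to Abelian Varieties and Shimura Varieties}\label{sec:moduli}

In this section we pass from $p$-divisible groups to abelian varieties and prove Theorem~\ref{thm:unitary}.

\begin{corollary}\label{cor:factor}
Let $X$ be a $p$-divisible group over $\kk$ with all slopes in $(0,1)$, and let $m\geq1$. Then $X[p^m]$ is a direct factor of $A[p^m]$ for some supersingular abelian variety $A$ over $\kk$.
\end{corollary}

\begin{proof}
Apply Example~\ref{ex:cyclic} to $X_1=X\times X^\vee$, with $g$ large. Every supersingular $p$-divisible group is that of an abelian variety isogenous to a power of a supersingular elliptic curve.
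\end{proof}

Now let $p>2$ and $d=2$. A unitary $p$-divisible group has an action $\iota$ of $\cO$ and a principal quasi-polarization $\lambda$ with $\lambda\circ\iota(\beta)=\iota(\bar\beta)^\vee\circ\lambda$. Its Dieudonn\'e module has a perfect alternating form for which $M_0$ and $M_1$ are isotropic and $\langle Fu,Fu'\rangle=p\langle u,u'\rangle^\sigma$. The signature depends only on the $p$-torsion. Two points of $\cM(a,g-a)$ lie in the same $\mathrm{BT}_m$ stratum if their $p^m$-torsion groups are isomorphic with these structures. We use the theorem of Viehmann and Wedhorn \cite{VW} that every unitary $p$-divisible group over $\kk$ of the given signature comes from a $\kk$-point of the Shimura variety.

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
A supersingular point of the stratum of $G^N$ gives an isoclinic lift of $B^N$, so condition (c) is necessary. Assume (c), and now let $X$ denote a unitary group with $X[p^m]\cong G$. By Lemma~\ref{lem:lifts}, we may form $S$ from its Dieudonn\'e module. If every lift of $B$ is isoclinic, then $X^N$ is supersingular. So assume that $[0,h]$ is a free block. For large $N$ we must construct a supersingular unitary group with truncation $G^N$.

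First let $N=2n$. For a group $Y$ with $\cO$-action, give $\mathbb H(Y)=Y\times Y^\vee$ the action $(\iota(\beta),\iota(\bar\beta)^\vee)$ and its hyperbolic polarization. This is a unitary group, and its $p^m$-torsion depends only on $Y[p^m]$. An element of $\cO$ of norm $-1$ gives $(X,\lambda)\cong(X,-\lambda)$. The diagonal and the antidiagonal give $(X,\lambda)\times(X,-\lambda)\cong\mathbb H(X)$. So $X^{2n}\cong\mathbb H(X^n)$. For large $n$, Theorem~\ref{thm:isoclinic} provides an isoclinic lift $Y$ of $B^n$. It is supersingular, since its height is twice its dimension, and $\mathbb H(Y)$ is the required group.

Next let $N=2n+1$. Let $f_j$ be as in Proposition~\ref{prop:closing}, and let $f_j^*$ be the dual basis of $M_1[1/p]$. For large $n$, part (c) of that proposition, with $f'_j=F^{-1}f_j^*$, gives
\[y=\kappa_{2n}F\kappa_{2n-1}\cdots F\kappa_0|_U\in S^n\qquad\text{with}\qquad Fyf_j=c_jf_j^*,\quad c_j\in L^\times.\]
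Only one graded component of each $\kappa_t$ enters this product. Choose the other so that $\kappa_t\in K$ is an isometry.

Since $N$ is odd, the cyclic permutation $\tau$ lies in $\mathrm{SO}_N(W)$. By Lang's theorem for $\mathrm{SO}_N$, the unitary module $M^N$ is isomorphic to $M\otimes W^N$ with Frobenius $F\otimes\tau\sigma$. Put
\[F'=\diag(1,\kappa_1,\dots,\kappa_{2n})\circ(F\otimes\tau\sigma)\circ\diag(\kappa_0,1,\dots,1).\]
This defines a unitary group with truncation $G^N$. On the zeroth copy of $M[1/p]$, the operator $F'^N$ sends $f_j$ to $c_jf_j^*$. By compatibility with the form, it sends $f_j^*$ to $-p^Nc_j^{-1}f_j$. So $F'^{2N}$ multiplies each of these vectors by a scalar of valuation $N$. As $F'$ permutes the copies cyclically, all its slopes are $1/2$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:main}(a), all Newton polygons on the stratum of $G^N$ lie between $\nu_B^{[N]}$ and $\omega_B^{[N]}$. Conversely, if $\xi$ is a symmetric polygon as in Theorem~\ref{thm:main}(b), then the construction $\mathbb H(Y)$ shows that $\xi^{[2]}$ occurs on the stratum of $G^{2N}$.

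The same construction applies to principally polarized groups without an action, for $p>2$. Here $X^{4n}\cong\mathbb H(X^{2n})$, because $-1$ is a sum of two squares in $\zz_p$. So Theorem~\ref{thm:unitary} also holds for Siegel modular varieties, with ``all sufficiently large $N$'' replaced by ``all sufficiently large multiples of $4$''.
\end{remark}

\begin{thebibliography}{ABFGGN}

\bibitem[ABFGGN]{ABFGGN} E.~Andrews, D.~Bhamidipati, M.~Fox, H.~Goodson, S.~R.~Groen and S.~Nair, \emph{Analogues of Traverso's isogeny conjecture for some unitary $p$-divisible groups}, arXiv preprint (2025).

\bibitem[Be]{Be} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997).

\bibitem[BB]{BB} J.~Bochi and C.~Bonatti, \emph{Perturbation of the Lyapunov spectra of periodic orbits}, Proc. Lond. Math. Soc. \textbf{105} (2012).

\bibitem[BV]{BV} J.~Bochi and M.~Viana, \emph{The Lyapunov exponents of generic volume-preserving and symplectic maps}, Ann. of Math. \textbf{161} (2005).

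\bibitem[FM]{FM} M.~Firer and D.~Miranda, \emph{Control theory for semigroups over local fields}, arXiv:math/0703250.

\bibitem[GHKR]{GHKR} U.~G\"ortz, T.~Haines, R.~Kottwitz and D.~Reuman, \emph{Affine Deligne--Lusztig varieties in affine flag varieties}, Compos. Math. \textbf{146} (2010).

\bibitem[GHN]{GHN} U.~G\"ortz, X.~He and S.~Nie, \emph{$P$-alcoves and nonemptiness of affine Deligne--Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015).

\bibitem[Ha]{Ha} S.~Harashita, \emph{The supremum of Newton polygons of $p$-divisible groups with a given $p$-kernel type}, in Geometry and Analysis of Automorphic Forms of Several Variables, World Scientific, 2012.

\bibitem[Ka]{Ka} N.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979).

\bibitem[LNV]{LNV} E.~Lau, M.-H.~Nicole and A.~Vasiu, \emph{Stratifications of Newton polygon strata and Traverso's conjectures for $p$-divisible groups}, Ann. of Math. \textbf{178} (2013).

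\bibitem[Mu]{Mu} J.~Muller, \emph{Ekedahl--Oort strata meeting the supersingular locus}, arXiv:2609.15024.

\bibitem[NV]{NV} M.-H.~Nicole and A.~Vasiu, \emph{Traverso's isogeny conjecture for $p$-divisible groups}, Rend. Semin. Mat. Univ. Padova \textbf{118} (2007).

\bibitem[Oo1]{Oo1} F.~Oort, \emph{Newton polygons and formal groups: conjectures by Manin and Grothendieck}, Ann. of Math. \textbf{152} (2000).

\bibitem[Oo2]{Oo2} F.~Oort, \emph{Minimal $p$-divisible groups}, Ann. of Math. \textbf{161} (2005).

\bibitem[ST]{ST} L.~A.~B.~San Martin and P.~A.~Tonelli, \emph{Semigroup actions on homogeneous spaces}, Semigroup Forum \textbf{50} (1995).

\bibitem[Tr]{Tr} C.~Traverso, \emph{Specializations of Barsotti--Tate groups}, Symposia Mathematica XXIV, Academic Press, 1981.

\bibitem[Va]{Va} A.~Vasiu, \emph{Crystalline boundedness principle}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{39} (2006).

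\bibitem[Vi1]{Vi1} E.~Viehmann, \emph{Truncations of level $1$ of elements in the loop group of a reductive group}, Ann. of Math. \textbf{179} (2014).

\bibitem[Vi2]{Vi2} E.~Viehmann, \emph{Minimal Newton strata in Iwahori double cosets}, Int. Math. Res. Not. (2021).

\bibitem[VW]{VW} E.~Viehmann and T.~Wedhorn, \emph{Ekedahl--Oort and Newton strata for Shimura varieties of PEL type}, Math. Ann. \textbf{356} (2013).

\bibitem[Zi]{Zi} P.~Ziegler, \emph{$p$-kernels occurring in an isogeny class of $p$-divisible groups}, arXiv:1508.03258.

\end{thebibliography}

\end{document}
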